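\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathcal{F}}

\title{Edge Isoperimetric Inequalities for Star Graphs\\ and Arrangement Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $n>k\geq 1$, the arrangement graph $A_{n,k}$ has as its vertices the words of $k$ distinct letters from $\{1,\ldots,n\}$, two words being joined if they differ in one position. For $k=n-1$ this is the star graph, the Cayley graph of $S_n$ generated by $(1\,2),\ldots,(1\,n)$. We prove an edge isoperimetric inequality for $A_{n,k}$ which shows that the sets obtained by fixing the letters in some positions have the smallest edge boundary for their size, and are the only optimal sets of that size. This holds for all $n$ and $k$ and any number of fixed positions. In particular, a subgraph of a star graph with average degree at least an integer $d$ has at least $(d+1)!$ vertices; Li and Xu proved this for minimum degree. At the remaining sizes our bound is not exact, but it determines the minimum boundary per vertex up to an additive error of $3(n-k)$.
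\end{abstract}

\section{Introduction}

How few edges can leave a set of $m$ vertices in a given graph? This is the \emph{edge isoperimetric problem}. Its answer controls how cheaply a network can be broken apart and how quickly a random walk escapes from a small set, and it has been found for only a few families of graphs; see the survey of Bezrukov~\cite{bezrukov}.

For a set $\F$ of vertices, we write $\partial\F$ for the set of edges with exactly one end in $\F$, and $e(\F)$ for the number of edges with both ends in $\F$. The \emph{average degree} of a nonempty set $\F$ is $2e(\F)/|\F|$. In a $d$-regular graph,
\begin{equation}\label{eq:regular}
|\partial\F|=d|\F|-2e(\F),
\end{equation}
so a lower bound on the boundary is the same thing as an upper bound on the average degree.

The model result concerns the hypercube. By a theorem of Harper~\cite{harper}, Lindsey~\cite{lindsey}, Bernstein~\cite{bernstein} and Hart~\cite{hart}, a subcube has the smallest boundary among sets of its size, and a set of average degree $d$ has at least $2^d$ elements. Lindsey's theorem also covers words over a larger alphabet, where it is again best to fix the letters in some positions and leave the others free.

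In this paper, we study words in which no letter is repeated. Write $[n]=\{1,\ldots,n\}$. For $n>k\geq 0$, the \emph{arrangement graph} $A_{n,k}$, introduced by Day and Tripathi~\cite{day}, has vertex set
\[
\{x\in[n]^k:\ x_1,\ldots,x_k\text{ are distinct}\},
\]
and two words are adjacent if they differ in exactly one position. Throughout, we put
\[
a:=n-k,\qquad N_j:=(a+1)(a+2)\cdots(a+j),\qquad N_0:=1.
\]
Each word omits $a$ letters, so $A_{n,k}$ is $ak$-regular, and it has $N_k$ vertices. A \emph{$j$-face} is the set of all vertices having prescribed distinct letters in $k-j$ prescribed positions. It induces a copy of $A_{a+j,j}$, so it has size $N_j$ and average degree $aj$.

The best known case is $a=1$. Writing the omitted letter in front of the word identifies $A_{n,n-1}$ with the \emph{star graph} of Akers and Krishnamurthy~\cite{akers}, in which two permutations of $[n]$ are adjacent if one is obtained from the other by swapping the first entry with another entry. The case $a=2$ is isomorphic to the alternating group graph of~\cite{jwo}.

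It is natural to expect faces to play the role of subcubes. For star graphs, results in this direction have come from the study of fault tolerance. In proving a conjecture of Wan and Zhang~\cite{wan} on vertex cuts, Li and Xu~\cite{lixu} obtained the following.

\begin{theorem}[Li and Xu]\label{thm:lixu}
Let $0\leq d\leq n-2$. Every subgraph of the star graph on $S_n$ with minimum degree at least $d$ has at least $(d+1)!$ vertices. Every set of edges whose removal leaves a disconnected graph of minimum degree at least $d$ has size at least $(n-1-d)(d+1)!$.
\end{theorem}

This is not an isoperimetric inequality, since a set with small boundary may contain vertices of low degree. A graph of average degree $d$ is only guaranteed to have a subgraph of minimum degree about $d/2$, so Theorem~\ref{thm:lixu} yields a lower bound of roughly $(d/2)!$ on its size.

Eigenvalues do not close this gap in any direct way. The spectrum of $A_{n,k}$ is known (see Flatto, Odlyzko and Wales~\cite{fow} for $a=1$, and Araujo and Bratten~\cite{araujo} in general), and the second largest eigenvalue is at most $a(k-1)$. The standard spectral bound therefore gives
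\begin{equation}\label{eq:spectral}
|\partial\F|\geq a|\F|\left(1-|\F|/N_k\right),
\end{equation}
which falls short on a $j$-face by a factor of more than $k-j$.

\subsection{Our results}

Our main theorem bounds the size of a set in terms of its average degree.

\begin{theorem}\label{thm:main}
Let $\F$ be a nonempty set of vertices of $A_{n,k}$ with average degree $a(j+s)$, where $j\geq0$ is an integer and $0\leq s\leq1$. Then
\[
|\F|\geq N_j\,(a+j+1)^s.
\]
\end{theorem}

This solves the edge isoperimetric problem at the size of every face, and the proof also identifies the optimal sets.

\begin{theorem}\label{thm:faces}
Let $0\leq j\leq k$, and let $\F$ be a set of vertices of $A_{n,k}$ with $1\leq|\F|\leq N_j$. Then
\[
|\partial\F|\geq a(k-j)|\F|,
\]
with equality if and only if $\F$ is a $j$-face.
\end{theorem}

For the star graph, Theorem~\ref{thm:faces} says that $|\partial\F|\geq(n-r)|\F|$ for every set $\F$ of at most $r!$ permutations, where $1\leq r\leq n$. We also determine the cheapest cut with two large sides.

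\begin{theorem}\label{thm:cuts}
Let $0\leq j<k$. In $A_{n,k}$, we have
\[
\min\{|\partial\F|:\ N_j\leq|\F|\leq N_k-N_j\}=a(k-j)N_j.
\]
\end{theorem}

With $a=1$, Theorems~\ref{thm:main} and~\ref{thm:cuts} imply Theorem~\ref{thm:lixu}. They show that its first assertion needs only a bound on the average degree, and that its second needs only a bound on the sizes of the two sides.

\paragraph{Tightness.}
Faces attain equality in all three theorems. For other sizes, let $h(m)$ denote the smallest boundary of a set of $m$ vertices, and suppose that $N_j\leq m<N_{j+1}$, where $j<k$. We claim that
\begin{equation}\label{eq:profile}
am\left(k-j-\frac{\ln(m/N_j)}{\ln(a+j+1)}\right)\leq h(m)\leq am\,(k-j+2).
\end{equation}
The lower bound is Theorem~\ref{thm:main} combined with~\eqref{eq:regular}. For the upper bound, write $m=\sum_{i=0}^jc_iN_i$ with integers $0\leq c_i\leq a+i$. The first $m$ words in lexicographic order split into faces, $c_i$ of them of dimension $i$. Fewer than $N_i\leq2^{i-j}m$ of these words lie in faces of dimension less than $i$. The mean dimension of the face containing a word is therefore at least $j-\sum_{i=1}^j2^{i-j}>j-2$, and the claim follows.

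Thus $h(m)=(1+o(1))\,a(k-j)m$ whenever $k-j\to\infty$. Using~\eqref{eq:spectral} when $j=k-1$, we also see that $h(m)=\Theta(a(k-j)m)$ for all $m\leq N_k/2$, with absolute implied constants. We do not determine $h(m)$ exactly between consecutive face sizes.

\paragraph{Related Work.}
For the Cayley graph of $S_n$ generated by all transpositions, Ben Efraim conjectured that initial segments of the lexicographic order are optimal (see~\cite{aek}). Ellis, Filmus and Friedgut~\cite{eff} proved this for sets of size $(n-t)!$, with $n$ large in terms of $t$. Collares, Doolittle and Erde~\cite{cde} give isoperimetric inequalities for the graph generated by adjacent transpositions.

Our induction follows the familiar entropy proof of the inequality for the cube (cf.~\cite[Chapter~4]{blm}). The difficulty here is that a position can carry many edges while having little entropy. Li and Xu find a position that sees many letters by double counting positions against letters. We use a weighted form of that count to bound the sum of the entropies of all the positions.

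\subsection{Notation and Preliminaries}

Let $\eta(q)=-q\ln q$, with $\eta(0)=0$. Let $\Phi:[0,\infty)\to\mathbb{R}$ be the function with $\Phi(j)=\ln N_j$ at each integer $j\geq0$ that is linear between consecutive integers. Its slope on $[j,j+1]$ is $\ln(a+j+1)$, so it is convex and strictly increasing. Note that $\Phi$ depends on $n$ and $k$ only through $a$.

Given a nonempty set $\F$ of vertices of $A_{n,k}$, we write $m=|\F|$ and $z=2e(\F)/(am)$. In this notation, Theorem~\ref{thm:main} asserts that
\[
\ln m\geq\Phi(z).
\]
An edge has \emph{direction $i$} if its ends differ in position $i$. For $i\in[k]$ and $v\in[n]$, let $E_{iv}$ be the set of edges of direction $i$ inside $\F$ having an end $x$ with $x_i=v$. Define
\[
q_{iv}=\frac{|\{x\in\F:x_i=v\}|}{m},\qquad
p_v=\frac{|\{x\in\F:x\text{ omits }v\}|}{am},\qquad
\mu_{iv}=\frac{|E_{iv}|}{am},
\]
and also
\[
\nu_{iv}=q_{iv}-\mu_{iv},\qquad
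\delta_i=\sum_v\mu_{iv},\qquad
H_i=\sum_v\eta(q_{iv}).
\]
Thus $H_i$ is the entropy of the $i$th letter of a uniformly random word of $\F$. Each edge of direction $i$ inside $\F$ lies in exactly two of the sets $E_{iv}$, so $a\delta_i$ is the average degree in direction $i$, and $\sum_i\delta_i=z$.

\begin{proposition}\label{prop:basic}
For all $i\in[k]$ and $v\in[n]$, the following hold.
\begin{itemize}
\item[(i)] $\nu_{iv}\geq0$ and $\sum_w\nu_{iw}=1-\delta_i$. In particular, $0\leq\delta_i\leq1$.
\item[(ii)] $\mu_{iv}\leq p_v$.
\item[(iii)] $ap_v+\sum_{h\in[k]}q_{hv}=1$ and $\sum_wp_w=1$.
\end{itemize}
\end{proposition}

\begin{proof}
A word has $a$ neighbours in direction $i$, so $|E_{iv}|\leq amq_{iv}$. This gives (i). If $xy\in E_{iv}$ and $x_i=v$, then $y$ omits $v$, and $x$ is recovered from $y$ by writing $v$ in position $i$. Hence $|E_{iv}|$ is at most the number of words of $\F$ omitting $v$, which is (ii). For (iii), observe that a word either omits $v$ or contains it exactly once, and that it omits exactly $a$ letters.
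\end{proof}

The next proposition is the inductive step that we use throughout.

\begin{proposition}\label{prop:chain}
Let $k\geq1$ and let $\Psi:[0,\infty)\to\mathbb{R}$ be convex. Suppose that every nonempty set of vertices of $A_{n-1,k-1}$ satisfies $\ln m\geq\Psi(z)$. Then, for every nonempty set of vertices of $A_{n,k}$ and every $i\in[k]$,
\[
\ln m\geq H_i+\Psi(z-\delta_i).
\]
\end{proposition}

\begin{proof}
Each nonempty set $\F_v=\{x\in\F:x_i=v\}$ lies in a copy of $A_{n-1,k-1}$. Let its average degree be $az_v$. The edges inside these sets are exactly the edges inside $\F$ whose direction is not $i$, so $\sum_vq_{iv}z_v=z-\delta_i$. Since $|\F_v|=q_{iv}m$, Jensen's inequality gives
\[
\ln m=H_i+\sum_vq_{iv}\ln|\F_v|\geq H_i+\sum_vq_{iv}\Psi(z_v)\geq H_i+\Psi(z-\delta_i),
\]
where the sums are over the letters $v$ with $q_{iv}>0$.
\end{proof}

Finally, we need an elementary estimate for $\eta$, whose proof is deferred to the appendix.

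\begin{proposition}\label{prop:eta}
Let $t\geq1$ and $\mu,\nu\geq0$ be real numbers with $(t+1)\mu+\nu\leq1$. Then $\eta(\mu+\nu)\geq\mu\ln(t+1)$. If $t\geq2$, then moreover
\[
\eta(\mu+\nu)\geq\mu\ln(t+1)+\tfrac{3}{10}\,\nu(1-\nu).
\]
\end{proposition}

\section{The case of small average degree}

When the average degree is small, it is enough to look at one position at a time.

\begin{lemma}\label{lem:small}
Every nonempty set of vertices of $A_{n,k}$ satisfies $\ln m\geq z\ln(a+1)$. In particular, $\ln m\geq\Phi(z)$ whenever $z\leq1$.
\end{lemma}

\begin{proof}
We fix $a$ and use induction on $k$, the case $k=0$ being trivial. For any $i\in[k]$ and $v\in[n]$, Proposition~\ref{prop:basic} gives
\[
(a+1)\mu_{iv}+\nu_{iv}=a\mu_{iv}+q_{iv}\leq ap_v+q_{iv}\leq1.
\]
By Proposition~\ref{prop:eta} with $t=a$, we have $\eta(q_{iv})\geq\mu_{iv}\ln(a+1)$, and so $H_i\geq\delta_i\ln(a+1)$. Now apply Proposition~\ref{prop:chain} with $\Psi(z)=z\ln(a+1)$.
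\end{proof}

For the star graph, we treat one further range directly.

\begin{lemma}\label{lem:forest}
If $a=1$ and $1<z<2$, then $\ln m\geq\Phi(z)$.
\end{lemma}

\begin{proof}
We must show that $m\geq2\cdot3^{z-1}$, which is clear if $m\geq6$. The star graph is bipartite, by parity of permutations. It has no $4$-cycle, because the products $(1\,i)(1\,j)$, for ordered pairs of distinct $i,j\geq2$, are all different. So a set of $m\leq5$ vertices induces a forest, and $z\leq2-2/m$. As $z>1$, we have $m\in\{3,4,5\}$. It remains to note that $2\cdot3^{1/3}<3$, $2\cdot3^{1/2}<4$ and $2\cdot3^{3/5}<5$.
\end{proof}

\section{The general case}

The proof of Lemma~\ref{lem:small} extracts entropy $\ln(a+1)$ from each unit of $z$, whereas a free position in a $j$-face has entropy $\ln(a+j)$. The next lemma recovers the difference on average over the positions. The reason is that a letter which can be inserted in many positions must be spread over those positions, and so cannot be common in many of them.

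\begin{lemma}\label{lem:entropy}
Suppose that $a\geq2$, or that $a=1$ and every word of $\F$ has at least two neighbours in $\F$. Then
\[
\sum_{i=1}^kH_i\geq z\ln(a+z)+\frac3{10}\sum_{i=1}^k\delta_i(1-\delta_i).
\]
\end{lemma}

The second term on the right pays for the convexity of $\Phi$, which we measure as follows.

\begin{lemma}\label{lem:phi}
Let $z\geq1$ satisfy $a+\lfloor z\rfloor\geq3$, and let $0\leq\delta\leq1$. Then
\[
\Phi(z)-\Phi(z-\delta)\leq\delta\ln(a+z)+\ln(4/3)\,\delta(1-\delta).
\]
\end{lemma}

\begin{proof}
Put $j=\lfloor z\rfloor$ and $s=z-j$. The slopes of $\Phi$ on $[j-1,j]$ and $[j,j+1]$ are $\alpha=\ln(a+j)$ and $\beta=\ln(a+j+1)$, and $0<\beta-\alpha\leq\ln(4/3)$. We have
\[
\Phi(z)-\Phi(z-\delta)=\delta\alpha+\min\{\delta,s\}(\beta-\alpha),
\]
while $\ln(a+z)\geq\alpha+s(\beta-\alpha)$ by concavity of the logarithm. It therefore suffices to show that $\min\{\delta,s\}-\delta s\leq\delta(1-\delta)$. The left side equals $\delta(1-s)$ if $s\geq\delta$, and $s(1-\delta)$ if $s\leq\delta$, so this holds in both cases.
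\end{proof}

\subsection{Proof of Lemma~\ref{lem:entropy}}

For each letter $v$ with $p_v>0$, define
\[
r_v=\frac1{p_v}\sum_{h=1}^k\mu_{hv}.
\]
If $p_v=0$, then every $\mu_{hv}$ vanishes by Proposition~\ref{prop:basic}(ii), and we set $r_v=2$. In either case $\sum_h\mu_{hv}=p_vr_v$, and hence
\begin{equation}\label{eq:mean}
\sum_vp_v=1,\qquad\sum_vp_vr_v=z.
\end{equation}
Define $t_v$ by $t_v+1=a+\max\{1,r_v\}$.

We first check that $t_v\geq2$. This is immediate if $a\geq2$ or $p_v=0$. Suppose that $a=1$ and $p_v>0$. A word omitting $v$ omits no other letter, so each of its neighbours is obtained by writing $v$ in some position. Thus $\bigcup_hE_{hv}$ consists of all the edges inside $\F$ that meet a word omitting $v$, and each of these edges has exactly one such end. It follows that $r_v$ is the mean number of neighbours in $\F$ of a word of $\F$ omitting $v$. By hypothesis $r_v\geq2$, so $t_v\geq2$.

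Next, we claim that for all $i$ and $v$,
\begin{equation}\label{eq:constraint}
(t_v+1)\mu_{iv}+\nu_{iv}\leq1.
\end{equation}
Indeed, parts (i) and (iii) of Proposition~\ref{prop:basic} give
\[
1=ap_v+\sum_h(\mu_{hv}+\nu_{hv})\geq ap_v+\sum_h\mu_{hv}+\nu_{iv}.
\]
By part (ii), we have $ap_v\geq a\mu_{iv}$ and $\sum_h\mu_{hv}=p_vr_v\geq r_v\mu_{iv}$. Trivially, $\sum_h\mu_{hv}\geq\mu_{iv}$ as well. Together these prove~\eqref{eq:constraint}.

We may now apply Proposition~\ref{prop:eta} with $t=t_v$. By Proposition~\ref{prop:basic}(i), we have $1-\nu_{iv}\geq\delta_i$, and so
\[
\eta(q_{iv})\geq\mu_{iv}\ln(t_v+1)+\tfrac3{10}\nu_{iv}(1-\nu_{iv})
\geq\mu_{iv}\ln(a+r_v)+\tfrac3{10}\nu_{iv}\delta_i.
\]
Summing over $i$ and $v$ yields
\[
\sum_iH_i\geq\sum_vp_vr_v\ln(a+r_v)+\frac3{10}\sum_i\delta_i(1-\delta_i).
\]
The function $r\mapsto r\ln(a+r)$ is convex on $[0,\infty)$, since its second derivative is $\frac1{a+r}+\frac a{(a+r)^2}$. By~\eqref{eq:mean} and Jensen's inequality, the first sum on the right is at least $z\ln(a+z)$. \qed

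\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a$. We prove that $\ln m\geq\Phi(z)$ by induction on $k$ and, for each $k$, by induction on $m$. If $k=0$ or $m=1$, then $z=0$ and there is nothing to prove. By Lemmas~\ref{lem:small} and~\ref{lem:forest}, we may assume that
\begin{equation}\label{eq:range}
a\geq2\text{ and }z\geq1,\qquad\text{or}\qquad a=1\text{ and }z\geq2.
\end{equation}

\paragraph{Case (1): $a=1$ and some word of $\F$ has at most one neighbour in $\F$.}
Delete that word. Since $z\geq2$, we have $e(\F)\geq m$, so $(e(\F)-1)/(m-1)\geq e(\F)/m$ and the average degree does not decrease. As $\Phi$ is increasing, the induction on $m$ gives $\ln m>\ln(m-1)\geq\Phi(z)$.

\paragraph{Case (2): $a\geq2$, or every word of $\F$ has at least two neighbours in $\F$.}
By the induction on $k$ and Proposition~\ref{prop:chain},
\begin{equation}\label{eq:step}
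\ln m\geq H_i+\Phi(z-\delta_i)\qquad\text{for all }i\in[k].
\end{equation}
Lemma~\ref{lem:entropy} applies in this case, and Lemma~\ref{lem:phi} applies by~\eqref{eq:range}. Summing~\eqref{eq:step} over $i$ and using $\sum_i\delta_i=z$, we obtain
\begin{equation}\label{eq:final}
\begin{split}
k\bigl(\ln m-\Phi(z)\bigr)&\geq\sum_iH_i-\sum_i\bigl(\Phi(z)-\Phi(z-\delta_i)\bigr)\\
&\geq\left(\frac3{10}-\ln\frac43\right)\sum_i\delta_i(1-\delta_i).
\end{split}
\end{equation}
Since $\ln(4/3)<0.29$, the right side is nonnegative, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Theorem~\ref{thm:main} gives $\Phi(z)\leq\ln m\leq\Phi(j)$. Hence $z\leq j$, and
\[
|\partial\F|=a(k-z)m\geq a(k-j)m.
\]
A $j$-face attains equality. Conversely, suppose that equality holds, so that $z=j$ and $m=N_j$. If $j=0$, then $\F$ is a single vertex. If $a=j=1$, then $\F$ is the pair of ends of an edge. Both are faces.

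Otherwise~\eqref{eq:range} holds. The inequality in Case~(1) above is strict, so we are in Case~(2), and the left side of~\eqref{eq:final} is zero. Therefore every $\delta_i$ is $0$ or $1$, and~\eqref{eq:step} is an equality for every $i$. As $\sum_i\delta_i=j$, exactly $k-j$ positions have $\delta_i=0$. For each of them, equality in~\eqref{eq:step} gives $H_i=0$, so all words of $\F$ have the same letter there. Thus $\F$ is contained in a $j$-face, and it is the whole face because $m=N_j$.
\end{proof}

\section{Cuts with large sides, and $(n,k)$-star graphs}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Put $B_i=a(k-i)N_i$. Since $N_k\geq2N_j$, a $j$-face shows that the minimum is at most $B_j$. For $n\leq3$ the graph is an edge, a triangle or a hexagon, and the reverse inequality is clear. So let $n\geq4$. Passing to the complement if necessary, we may assume that $N_j\leq m\leq N_k/2$.

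For $0\leq i<k$ and real $y\in[N_i,N_{i+1}]$, let
\[
b_i(y)=ay\left(k-i-\frac{\ln(y/N_i)}{\ln(a+i+1)}\right).
\]
This function is concave, with $b_i(N_i)=B_i$ and $b_i(N_{i+1})=B_{i+1}$. Moreover, $B_0\leq B_1\leq\cdots\leq B_{k-1}$, because $(k-i-1)(a+i+1)\geq k-i$ for $i\leq k-2$.

Choose $i\geq j$ with $N_i\leq m<N_{i+1}$. By~\eqref{eq:profile}, we have $|\partial\F|\geq b_i(m)$. If $i\leq k-2$, then concavity gives $b_i(m)\geq\min\{B_i,B_{i+1}\}\geq B_j$. If $i=k-1$, then $m\in[N_{k-1},N_k/2]$. Since $N_k=nN_{k-1}$ and $2^n\geq n^2$,
\[
b_{k-1}(N_k/2)=aN_{k-1}\cdot\frac{n\ln2}{2\ln n}\geq B_{k-1},
\]
and concavity gives $b_{k-1}(m)\geq B_{k-1}\geq B_j$.
\end{proof}

Our inequality also applies to another generalisation of the star graph. The \emph{$(n,k)$-star graph} of Chiang and Chen~\cite{chiang}, for $n>k\geq1$, has the same vertices as $A_{n,k}$. The $n-1$ neighbours of a word are obtained by swapping its first letter with another of its letters, or by replacing its first letter with an omitted one.

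\begin{corollary}
Let $a<r\leq n$. In the $(n,k)$-star graph, every set $\F$ of at most $r!/a!$ vertices satisfies $|\partial\F|\geq(n-r)|\F|$. Equality holds for the set of $r!/a!$ words whose last $n-r$ letters are prescribed.
\end{corollary}

\begin{proof}
We may assume that $\F$ is nonempty. Let $\F'$ be the set of permutations of $[n]$ whose first $k$ entries form a word of $\F$, so that $|\F'|=a!\,|\F|\leq r!$. Truncation to the first $k$ entries maps the neighbours of a permutation in the star graph bijectively onto the neighbours of its truncation in the $(n,k)$-star graph. So $\F$ and $\F'$ have the same average degree, which is at most $r-1$ by Theorem~\ref{thm:faces} for the star graph. This proves the inequality. In the example, the first letter is not prescribed because $n-r<k$, and the edges leaving a word are exactly its $n-r$ swaps with prescribed positions.
\end{proof}

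\section{Some open questions}

The exact value of $h(m)$ between consecutive face sizes remains unknown, even for the star graph. A first step would be to decide when a union of $c$ parallel $j$-faces inside a $(j+1)$-face is optimal among sets of size $cN_j$. It would also be interesting to have a stability version of Theorem~\ref{thm:faces}; inequality~\eqref{eq:final} gives some information in this direction.

One can also change the generators. Give each transposition $\tau\in S_n$ a weight $w_\tau\geq0$, and consider the quantity
\[
\sum_\tau w_\tau\frac{|\F\cap\F\tau|}{|\F|}-\ln|\F|
\]
for nonempty $\F\subseteq S_n$. Is it always maximised by a subgroup generated by transpositions? Theorem~\ref{thm:main} shows that it is when $(1\,2),\ldots,(1\,n)$ have equal weights and all other weights are zero. A positive answer in general would be an isoperimetric counterpart of Aldous' spectral gap conjecture, proved by Caputo, Liggett and Richthammer~\cite{clr}.

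\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:eta}]
Put $q=\mu+\nu$, $L=\ln(t+1)$ and
\[
c=\frac{t-L}{t+1}=1-\frac{1+\ln(t+1)}{t+1}.
\]
Then $0\leq c\leq t/(t+1)\leq L$. Since $(1+\ln u)/u$ is decreasing for $u\geq1$, the number $c$ increases with $t$, and at $t=2$ it equals $(2-\ln3)/3>3/10$. Both assertions therefore follow from
\begin{equation}\label{eq:eta}
\eta(q)\geq\mu L+c\,\nu(1-\nu).
\end{equation}

Keep $q$ fixed, and regard the right side as a function of $\nu$, with $\mu=q-\nu$. Its derivative is $-L+c(1-2\nu)\leq0$. So we may decrease $\nu$ until either $\nu=0$ or $(t+1)\mu+\nu=1$, and it is enough to prove~\eqref{eq:eta} in these two cases.

\paragraph{Case (1): $\nu=0$.}
Here $q=\mu\leq1/(t+1)$, so $\eta(q)\geq\mu L$.

\paragraph{Case (2): $(t+1)\mu+\nu=1$.}
Let $w_0=t/(t+1)$, so that $1-q=t\mu=(1-\nu)w_0$. For $0\leq w<1$, expanding the logarithm gives $\eta(1-w)=w\,g(w)$, where
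\[
g(w)=1-\sum_{i\geq1}\frac{w^i}{i(i+1)}.
\]
The function $g$ is concave on $[0,1)$, with $g(0)=1$ and $g(w_0)=L/t$. Hence
\[
\eta(q)=t\mu\,g\bigl((1-\nu)w_0\bigr)\geq t\mu\left(\nu+(1-\nu)\frac Lt\right)=\mu L+\mu\nu(t-L).
\]
As $\mu=(1-\nu)/(t+1)$, the last term equals $c\,\nu(1-\nu)$. This proves~\eqref{eq:eta}.
\end{proof}

\end{document}
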